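\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pst}{P_{\mathrm{st}}}
\newcommand{\Qst}{Q_{\mathrm{st}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Swapping on the Blume--Emery--Griffiths model]{A short proof of the mixing dichotomy for Swapping on the Blume--Emery--Griffiths model}
\author{Claude}
\date{Autonomous unpublished manuscript}
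\subjclass[2020]{Primary 60J10; Secondary 60K35}

\begin{abstract}
Ebbers, Kn\"opfel, L\"owe and Vermet showed that the Swapping Algorithm for the mean-field Blume--Emery--Griffiths model is fast if the phase transition is of second order and slow if it is of first order. We give a short, self-contained proof, which also covers the tricritical coupling. The proof of rapid mixing uses no partition into modes. It passes from Simulated Tempering to Swapping by the Cauchy--Schwarz inequality and a telescoping product, and it needs just one property of the free energy.
\end{abstract}

\maketitle

\section{Introduction}

A Metropolis chain with local moves is slow when its target measure has several well separated modes. Two common remedies bring in a ladder of temperatures. In Simulated Tempering \cite{MP} one configuration walks up and down the ladder. In the Swapping Algorithm \cite{Geyer}, or Parallel Tempering, there is one replica at each temperature, and neighbouring replicas may trade places.

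Whether this helps depends on the model. Madras and Zheng \cite{MZ} proved that Swapping is fast for the Curie--Weiss model. Bhatnagar and Randall \cite{BR} proved that both algorithms are slow for the mean-field three-state Potts model, and attributed this to its first order transition. Zheng \cite{Zheng} showed that, under an overlap condition, Tempering is fast whenever Swapping is. General criteria in terms of a partition of the state space are due to Woodard, Schmidler and Huber \cite{WSH1,WSH2}; see \cite{LS} for an improvement and \cite{Son} for a recent application.

The mean-field Blume--Emery--Griffiths (BEG) model has a transition of either order, according to the value of a coupling constant $K$ \cite{EOT}. Ebbers, Kn\"opfel, L\"owe and Vermet \cite{EKLV} showed that the order decides the speed of Swapping. Rapid mixing is the hard half, because a metastable disordered state is present at low temperature. Their proof, the only one we know of, applies a decomposition theorem three times. It also needs a partition into basins that varies with the temperature, a monotonicity property of the masses of these basins, comparisons with several auxiliary random walks, and a coupling for colourings of the complete graph.

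The aim of this note is to replace all of this by three short steps.
\begin{enumerate}
\item In the second order regime, no local maximum point of the free energy has a larger value of the Hamiltonian than a global one. It follows that the rate function, viewed as a function of the empirical measure \emph{and} the temperature, has no traps on the way to infinite temperature.
\item There are only polynomially many pairs of an empirical measure and a temperature. So any self-avoiding choice of escape paths gives a Poincar\'e inequality for Tempering.
\item This inequality implies one for Swapping, in any model with enough temperatures. When a tagged replica moves down the ladder, every replica it passes is displaced by one step. The density that accounts for the displacement can be exponentially large, but its second moment telescopes to a constant.
\end{enumerate}
Slow mixing follows for both algorithms from a test function that ignores temperature moves. We use no result of \cite{EKLV}, \cite{EOT} or \cite{Zheng}.

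Several ingredients are borrowed. Counting configurations by type follows \cite{GJ,EKLV}, and the reduction of the free energy to one variable is as in \cite{EOT}. Step (2) is the path method of \cite{HS,DS}. Moving one replica along the ladder is familiar from \cite{BR,WSH1,EKLV,LS}, where the displaced measures are compared pointwise after a projection onto modes. The martingale decomposition in step (3) is a standard tool for spectral gaps \cite{LY}. The closest work to that step is by Rudzis \cite{Rudzis}, who also splits the variance along the ladder and obtains bounds in terms of partition functions. His product bound \cite[(2.17)]{Rudzis} loses a factor of at least two per temperature, which is too much for the ladders considered here. The bottleneck in the slow regime is that of \cite{BR,EKLV}; see also \cite{WSH2}. What we believe to be new is the criterion in step (1) and the use of the telescoping second moment in step (3).

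Section 2 defines the algorithms, and Section 3 presents the model and the results. Rapid mixing is proved in Section 4 and slow mixing in Section 5. The appendix contains the calculus for the free energy.

\section{Simulated Tempering and Swapping}

Let $\Omega=\{-1,0,1\}^N$ and $H:\Omega\to\R$. Fix $\beta>0$ and let $M$ be an integer with $c_1N\le M\le c_2N$, for constants $c_1,c_2>0$. With the sign convention of \cite{EKLV}, put
\[
\beta_j=\frac{j\beta}{M},\qquad Z_j=\sum_{\sigma\in\Omega}e^{\beta_jH(\sigma)},\qquad \pi_j(\sigma)=\frac{e^{\beta_jH(\sigma)}}{Z_j}.
\]
We call $j\in\{0,\dots,M\}$ the \emph{level}. The Metropolis chain $T_j$ proposes each of the $2N$ changes $\sigma\to\tau$ of a single spin with probability $1/(4N)$, and accepts with probability $\min\{1,\pi_j(\tau)/\pi_j(\sigma)\}$. Here and below, a chain stays where it is with the remaining probability.

\subsection{Simulated Tempering}
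The state space is $\Omega\times\{0,\dots,M\}$, with the measure $\pi(\sigma,j)=\pi_j(\sigma)/(M+1)$. The kernel $\Pst$ keeps $j$ and updates $\sigma$ by $T_j$. The kernel $\Qst$ keeps $\sigma$, proposes each available level $j\pm1$ with probability $1/(2(M+1))$, and accepts by the Metropolis rule for $\pi$. The Tempering chain is $\Qst\Pst\Qst$.

\subsection{Swapping}
The state space is $\Omega^{M+1}$, with the measure $\Pi=\pi_0\otimes\dots\otimes\pi_M$. The kernel $P$ selects each $j$ with probability $1/(2(M+1))$ and updates the component $x_j$ by $T_j$. The kernel $Q$ proposes each of the $M$ exchanges $x_j\leftrightarrow x_{j+1}$ with probability $1/(2M)$, and accepts by the Metropolis rule for $\Pi$. The Swapping chain is $QPQ$.

\subsection{Spectral gaps}
We write $\mu[F]$ for the mean of $F$ under $\mu$. The kernels $\Pst,\Qst,P,Q$ are reversible and have holding probabilities at least $1/2$. So both chains are reversible with nonnegative spectrum. For such a chain $R$ with invariant measure $\mu$,
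\begin{equation}\label{gap}
\Gap(R)=\inf_{F\text{ nonconstant}}\frac{\cE_R(F)}{\Var_\mu(F)},
\end{equation}
where
\[
\cE_R(F)=\mu[F(F-RF)]=\frac12\sum_{x,y}\mu(x)R(x,y)\bigl(F(x)-F(y)\bigr)^2 .
\]

\section{Results}

Let $\Upsilon$ be the simplex of probability vectors $\ba=(a_{-1},a_0,a_1)$. The \emph{type} of $\sigma\in\Omega$ is the vector of the frequencies of its three spin values. The set $\Upsilon_N\subset\Upsilon$ of types has at most $(N+1)^2$ elements. For $K>0$, the BEG Hamiltonian at a configuration of type $\ba$ is
\[
H(\sigma)=-\sum_{i=1}^N\sigma_i^2+\frac KN\Bigl(\sum_{i=1}^N\sigma_i\Bigr)^2=Nh(\ba),
\]
where
\[
h(\ba)=Km(\ba)^2-a_{-1}-a_1,\qquad m(\ba)=a_1-a_{-1}.
\]
We reserve $\beta$ for the target and write $b\ge0$ for a variable inverse temperature. The free energy, its maximum and the rate function are the continuous functions
\[
f_b(\ba)=bh(\ba)-\sum_ia_i\log a_i,\qquad \phi(b)=\max_\Upsilon f_b,\qquad I(\ba,b)=\phi(b)-f_b(\ba).
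\]
The tricritical coupling is
\[
K_c=\frac{3}{2\log4}=1.0820\ldots
\]
The next proposition, proved in the appendix, is all that we need to know about the maxima of $f_b$.

\begin{proposition}\label{landscape}\leavevmode
\begin{enumerate}
\item[(a)] Let $K\ge K_c$ and $b>0$. If $\ba$ is a local and $\ba'$ a global maximum point of $f_b$, then $h(\ba)\le h(\ba')$.
\item[(b)] Let $K<K_c$. There is an $\epsilon\in(0,1/4)$ such that no global maximum point of any $f_b$, $b\ge0$, satisfies $0<|m|\le2\epsilon$.
\end{enumerate}
\end{proposition}

Order sets in at
\[
\beta_*(K)=\inf\{b\ge0: f_b\text{ has a global maximum point with }m\ne0\}.
\]
This is finite for $K>1$, since $f_b(0,0,1)=b(K-1)$ while $f_b\le\log3$ on $\{m=0\}$.

\begin{theorem}\label{slow}
Let $K<K_c$. There is a $c>0$, depending only on $K$, such that for every $\beta>\beta_*(K)$ and all sufficiently large $N$,
\[
\Gap(\Qst\Pst\Qst)\le e^{-cN}\qquad\text{and}\qquad\Gap(QPQ)\le e^{-cN}.
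\]
\end{theorem}

\begin{theorem}\label{fast}
Let $K\ge K_c$ and $\beta>0$. Then
\[
\Gap(\Qst\Pst\Qst)\ge\frac1{CN^d}\qquad\text{and}\qquad\Gap(QPQ)\ge\frac1{CN^d},
\]
where $C=C(K,\beta,c_1,c_2)$ and $d$ is an absolute constant.
\end{theorem}

Every state of either chain has mass $e^{-O(N^2)}$ or more. By the usual relation between gaps and mixing times \cite[Chapter 12]{LPW}, the mixing times are therefore exponential in the first case and polynomial in the second.

\begin{remark}
These statements contain both main theorems of \cite{EKLV} and their corollaries. Slow mixing is stated there for $K_{\mathrm{low}}<K<K_c$ and $\beta>\beta_c^{(1)}(K)$. Here $\beta_c^{(1)}(K)$ is the first order transition point, and the condition $K>K_{\mathrm{low}}$ ensures that it exists. Ordered and disordered global maximum points coexist at that point, so $\beta_*(K)\le\beta_c^{(1)}(K)$. Rapid mixing is stated there, with an unspecified polynomial, for $K>K_c$ and $\beta$ beyond the second order transition point.
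\end{remark}

\section{Proof of Theorem \ref{fast}}

\subsection{Preparations}
This subsection applies to every $K>0$. We write $A\preceq B$ if $A\le CN^dB$ with $C=C(K,\beta,c_1,c_2)$ and $d$ absolute, and $A\asymp B$ if $A\preceq B\preceq A$. Since $-1\le h\le K$,
\[
\rho:=\exp\Bigl(\frac\beta M(\max H-\min H)\Bigr)\le e^{\beta(K+1)/c_1}.
\]

A \emph{move} of the Tempering chain changes one spin, or changes the level by one. A move of the Swapping chain changes one spin of one component, or exchanges two neighbouring components. For a function $F$ on either state space, let
\[
\Gamma F(x)=\sum_{y\text{ one move from }x}\bigl(F(y)-F(x)\bigr)^2 .
\]
Every move is proposed with probability $\succeq1$. A spin change is accepted with probability at least $e^{-\beta(1+4K)}$, and any other move with probability at least $1/\rho$. The holding probabilities give $QPQ(x,y)\ge\frac14\max\{P(x,y),Q(x,y)\}$, and likewise for Tempering. Hence $\cE_R(F)\succeq\mu[\Gamma F]$ for both chains. By \eqref{gap}, Theorem \ref{fast} will follow from
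\begin{equation}\label{goal}
\Var_\pi(g)\preceq\pi[\Gamma g]\qquad\text{and}\qquad\Var_\Pi(F)\preceq\Pi[\Gamma F]
\end{equation}
for all functions $g$ and $F$.

Let $w(\ba,j)$ be the $\pi_j$-probability of the type $\ba$. Say that $(\ba,j)\in\Upsilon_N\times\{0,\dots,M\}$ is \emph{close} to $(\ba',b)\in\Upsilon\times[0,\beta]$ if $\|\ba-\ba'\|_\infty\le4/N$ and $|\beta_j-b|\le2\beta/M$.

\begin{lemma}\label{types}
If $(\ba,j)$ is close to $(\ba',b)$, then $w(\ba,j)\asymp e^{-NI(\ba',b)}$.
\end{lemma}

\begin{proof}
By Stirling's formula, $n!\asymp(n/e)^n$ for $0\le n\le N$, with $0^0=1$. Hence $Z_jw(\ba,j)\asymp e^{Nf_{\beta_j}(\ba)}$. On a subinterval of $[0,1]$ of length $\delta$, the function $x\log x$ varies by at most $\delta\log(e/\delta)$. Hence $e^{Nf_{\beta_j}(\ba)}\asymp e^{Nf_b(\ba')}$. There are polynomially many types, and each point of $\Upsilon$ is within $2/N$ of one of them. Summing over types thus gives $Z_j\asymp e^{N\phi(b)}$.
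\end{proof}

\subsection{Paths to infinite temperature}
Call two pairs $(\ba,j)$ \emph{adjacent} if a move of the Tempering chain can turn one into the other.

\begin{lemma}\label{paths}
Let $K\ge K_c$. From every pair $(\ba,k)$ there is a self-avoiding path of adjacent pairs in $\Upsilon_N\times\{0,\dots,k\}$ which ends at level $0$ and along which $w\succeq w(\ba,k)$.
\end{lemma}

\begin{proof}
On the compact convex set $\Upsilon\times[0,\beta_k]$ consider the tilted rate function
\[
J(\ba',b)=I(\ba',b)+b/N .
\]
Let $U$ be the connected component of $\{J<J(\ba,\beta_k)+1/N\}$ that contains $(\ba,\beta_k)$. It is relatively open and path connected. Let $(\ba^*,b^*)$ minimize $J$ over the closure of $U$. As $J(\ba^*,b^*)\le J(\ba,\beta_k)$, this point lies in $U$. So it is a local minimum point of $J$, and $\ba^*$ is a local maximum point of $f_{b^*}$.

Suppose that $b^*>0$. Choose $b_n\uparrow b^*$ with $b_n<b^*$, and global maximum points $\ba^n$ of $f_{b_n}$ that converge to some $\ba^\infty$. By continuity, $\ba^\infty$ is a global maximum point of $f_{b^*}$. Since $f_b$ is affine in $b$ with slope $h$, we have $\phi(b_n)\le\phi(b^*)-(b^*-b_n)h(\ba^n)$, and therefore
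\[
\frac{J(\ba^*,b_n)-J(\ba^*,b^*)}{b^*-b_n}\le h(\ba^*)-h(\ba^n)-\frac1N\ \longrightarrow\ h(\ba^*)-h(\ba^\infty)-\frac1N .
\]
The limit is negative by Proposition \ref{landscape}(a), which contradicts local minimality. Thus $b^*=0$, and a curve in $U$ joins $(\ba,\beta_k)$ to $\Upsilon\times\{0\}$. On this curve $I\le I(\ba,\beta_k)+(\beta+1)/N$.

To discretize the curve, use the coordinates $(Na'_{-1},Na'_1,Mb/\beta)$. Choose finitely many points along it, including its ends, such that consecutive ones differ by less than $1$ in each coordinate. Round all coordinates down. Pass from each rounded point to the next by changing one coordinate at a time, doing the decreases first so as to stay in the simplex. This gives a path of adjacent pairs from $(\ba,k)$ to level $0$. Each pair is close to a point of the curve, so Lemma \ref{types} gives the bound on $w$. Finally, erase loops.
\end{proof}

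\subsection{Speed of convergence of Simulated Tempering}
For a function $g$ on $\Omega\times\{0,\dots,k\}$, put
\[
\bar g=\pi_0[g(\cdot,0)],\qquad\cD_k(g)=\sum_{j=0}^k\pi_j[\Gamma g(\cdot,j)],
\]
where $\Gamma$ counts only the moves that stay in the domain of $g$.

\begin{proposition}\label{tempering}
Let $K\ge K_c$. For all $k\le M$ and all $g$,
\[
\pi_k\bigl[(g(\cdot,k)-\bar g)^2\bigr]\preceq\cD_k(g).
\]
\end{proposition}

\begin{proof}
The measure $\pi_0$ is uniform. Take two independent uniform configurations and turn the first into the second one site at a time. Every intermediate configuration is uniform, so Cauchy--Schwarz gives
\begin{equation}\label{level0}
\pi_0\bigl[(g(\cdot,0)-\bar g)^2\bigr]\le\tfrac12N^2\,\pi_0[\Gamma g(\cdot,0)].
\end{equation}

Now fix a type $\ba$, and let $(\ba^l,j_l)_{l=0}^L$ be the path from $(\ba,k)$ given by Lemma \ref{paths}. It is self-avoiding, so $L<(N+1)^2(M+1)$. Lift it to a random path $\xi_l=(\sigma^l,j_l)$ as follows. Take $\sigma^0$ uniformly among the configurations of type $\ba$. When the type changes, make the required change at a site chosen uniformly among those with the appropriate spin. When the level changes, keep the configuration.

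The law of $\sigma^l$ is invariant under permutations of the sites, so it is uniform on the configurations of type $\ba^l$. It thus gives each of them the mass $\pi_{j_l}(\sigma)/w(\ba^l,j_l)$. Consequently
\begin{equation}\label{lift}
w(\ba,k)\,\E\,G(\sigma^l)\preceq\pi_{j_l}[G]\qquad\text{for every }G\ge0 .
\end{equation}
By Cauchy--Schwarz along the path,
\[
(g(\xi_0)-\bar g)^2\le(L+1)\Bigl(\sum_{l<L}\Gamma g(\xi_l)+(g(\xi_L)-\bar g)^2\Bigr).
\]
Since $j_L=0$, \eqref{lift} and \eqref{level0} yield $w(\ba,k)\,\E(g(\xi_0)-\bar g)^2\preceq\cD_k(g)$. Sum over the types $\ba$.
\end{proof}

Given $g$ on $\Omega\times\{0,\dots,M\}$, apply the proposition to its restrictions and average over $k$. This gives $\pi[(g-\bar g)^2]\preceq\pi[\Gamma g]$, and hence the first half of \eqref{goal}.

\subsection{Speed of convergence of Swapping}
The next statement holds for an arbitrary Hamiltonian.

\begin{proposition}\label{transfer}
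Suppose that $\Var_{\pi_k}(g(\cdot,k))\le A\,\cD_k(g)$ for all $k\le M$ and all functions $g$ on $\Omega\times\{0,\dots,k\}$. Then every $F:\Omega^{M+1}\to\R$ satisfies
\[
\Var_\Pi(F)\le A\rho(M+1)^2\,\Pi[\Gamma F].
\]
\end{proposition}

\begin{proof}
Let $F_k=\Pi[F\mid x_k,\dots,x_M]$ and $F_{M+1}=\Pi[F]$. By orthogonality of martingale differences,
\begin{equation}\label{martingale}
\Var_\Pi(F)=\sum_{k=0}^M\Pi\bigl[(F_k-F_{k+1})^2\bigr].
\end{equation}
Fix $k$ and a value $z$ of $x_{>k}=(x_{k+1},\dots,x_M)$. Take independent $Y_l\sim\pi_l$ for $0\le l<k$. For $\sigma\in\Omega$ and $0\le j\le k$, insert $\sigma$ at position $j$:
\[
X^{\sigma,j}=(Y_0,\dots,Y_{j-1},\sigma,Y_j,\dots,Y_{k-1},z),\qquad g(\sigma,j)=\E\,F(X^{\sigma,j}).
\]
Then $g(\sigma,k)=F_k(\sigma,z)$. So the $k$th term of \eqref{martingale} is the mean over $z$ of $\Var_{\pi_k}(g(\cdot,k))$.

With respect to $\nu=\Pi(\,\cdot\mid x_j=\sigma,\ x_{>k}=z)$, the law of $X^{\sigma,j}$ has the density
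\[
W(x)=\prod_{l=j+1}^k\frac{\pi_{l-1}(x_l)}{\pi_l(x_l)} .
\]
Put $r_l=Z_l/Z_{l-1}$, where $Z_{-1}$ is defined with $\beta_{-1}=-\beta/M$. Every $r_l$ is an average of $e^{\beta H/M}$. Because $2\beta_{l-1}-\beta_l=\beta_{l-2}$, we obtain
\begin{equation}\label{telescope}
\nu[W^2]=\prod_{l=j+1}^k\sum_{\tau\in\Omega}\frac{\pi_{l-1}(\tau)^2}{\pi_l(\tau)}
=\prod_{l=j+1}^k\frac{Z_{l-2}Z_l}{Z_{l-1}^2}=\frac{r_k}{r_j}\le\rho .
\end{equation}

Each Tempering move $(\sigma,j)\to(\sigma',j')$ with $j'\le k$ corresponds to a Swapping move $\theta$ such that $X^{\sigma',j'}=\theta X^{\sigma,j}$. Indeed, for a spin change $\theta$ replaces component $j$ by $\sigma'$, and for a level change it exchanges components $j$ and $j'$. By Cauchy--Schwarz and \eqref{telescope},
\[
\bigl(g(\sigma',j')-g(\sigma,j)\bigr)^2=\bigl(\nu[W\cdot(F\circ\theta-F)]\bigr)^2\le\rho\,\nu\bigl[(F\circ\theta-F)^2\bigr].
\]
Different moves give different states $\theta x$, except when $\theta x=x$. Summing over the moves therefore gives
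\[
\Gamma g(\sigma,j)\le\rho\,\Pi[\Gamma F\mid x_j=\sigma,\ x_{>k}=z].
\]
Multiply by $\pi_j(\sigma)$ and sum over $\sigma$ and $j$. Together with the hypothesis, this shows that
\[
\Var_{\pi_k}(g(\cdot,k))\le A\,\cD_k(g)\le A\rho(k+1)\,\Pi[\Gamma F\mid x_{>k}=z].
\]
Average over $z$ and insert the result into \eqref{martingale}.
\end{proof}

By Proposition \ref{tempering}, the hypothesis holds with $A\preceq1$. This gives the second half of \eqref{goal} and completes the proof of Theorem \ref{fast}.\qed

\section{Proof of Theorem \ref{slow}}

\subsection{A cut that is bad at every temperature}
Take $\epsilon$ from Proposition \ref{landscape}(b). Writing $m(\sigma)=\frac1N\sum_i\sigma_i$, let
\[
\cN=\{\sigma\in\Omega:|m(\sigma)|\le\epsilon\}.
\]
On the set $\{(\ba,b):\epsilon\le|m(\ba)|\le2\epsilon,\ b\ge0\}$ the function $I$ is positive. It also tends to infinity there as $b\to\infty$, uniformly in $\ba$, because $h\le Km^2-|m|\le-\epsilon/3$ and $\phi(b)\ge f_b(0,1,0)=0$. So $I\ge2c$ on this set, for some $c=c(K)>0$.

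Once $N\ge2/\epsilon$, a spin change that enters $\cN$ must start in $\{\epsilon<|m|\le2\epsilon\}$. Lemma \ref{types} therefore gives, for all $j$,
\begin{equation}\label{flux}
\cE_{T_j}(\mathbf 1_\cN)=\sum_{\sigma\notin\cN,\ \tau\in\cN}\pi_j(\sigma)T_j(\sigma,\tau)\preceq e^{-2cN}.
\end{equation}

Next we find a level at which both sides of the cut carry mass. Let $B_0$ be the set of $b\in[0,\beta]$ for which $f_b$ has a global maximum point with $m=0$. Define $B_1$ in the same way with $|m|\ge2\epsilon$. These sets are closed and cover $[0,\beta]$. Moreover $0\in B_0$, and $B_1\neq\emptyset$ because $\beta>\beta_*(K)$. Hence they have a common point $b$. Let $i=\lfloor Mb/\beta\rfloor$. Applying Lemma \ref{types} at the two maximum points of $f_b$, we find for large $N$ that
\begin{equation}\label{mass}
\Var_{\pi_i}(\mathbf 1_\cN)=\pi_i(\cN)\,\pi_i(\Omega\setminus\cN)\succeq1 .
\end{equation}

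\subsection{The test functions}
For Swapping take $F(x)=\sum_j\mathbf 1_\cN(x_j)$. Exchanges preserve $F$, so $QF=F$. As $Q$ is self-adjoint, \eqref{flux} gives
\[
\cE_{QPQ}(F)=\cE_P(F)=\frac1{2(M+1)}\sum_{j=0}^M\cE_{T_j}(\mathbf 1_\cN)\preceq e^{-2cN}.
\]
By \eqref{mass}, $\Var_\Pi(F)=\sum_j\Var_{\pi_j}(\mathbf 1_\cN)\succeq1$.

For Tempering take $g(\sigma,j)=\mathbf 1_\cN(\sigma)$. Then $\Qst g=g$, and in the same way
\[
\cE_{\Qst\Pst\Qst}(g)=\cE_{\Pst}(g)\preceq e^{-2cN},\qquad\Var_\pi(g)\ge\frac{\Var_{\pi_i}(\mathbf 1_\cN)}{M+1}\succeq1 .
\]
By \eqref{gap}, both gaps are $\preceq e^{-2cN}$, and so at most $e^{-cN}$ for large $N$.\qed

\appendix

\section{Analysis of $f_b$}

We prove Proposition \ref{landscape}. The entropy has infinite inward slope at the boundary of $\Upsilon$, so all local maximum points of $f_b$ are interior. The Lagrange equations read $a_{\pm1}=a_0e^{-b\pm2bKm(\ba)}$. Thus the critical points are exactly the points
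\[
\bp_b(u)=\frac{(e^{-u},e^b,e^u)}{e^b+2\cosh u}\qquad\text{with}\qquad u=2bK\,m_b(u),
\]
where $m_b(u)=m(\bp_b(u))=2\sinh u/(e^b+2\cosh u)$. For any real $u$ we have
\[
G_b(u):=f_b(\bp_b(u))=bKm_b(u)^2-u\,m_b(u)+\log(1+2e^{-b}\cosh u).
\]
This function is even, and $G_b'=m_b'\cdot(2bKm_b-u)$ with $m_b'>0$. For $u>0$, therefore, $G_b'(u)$ has the sign of
\begin{equation}\label{psi}
\begin{split}
\psi_b(u)&:=4bK\,\frac{\sinh u}u-2\cosh u-e^b\\
&\phantom{:}=(4bK-2-e^b)+\sum_{n\ge1}\frac{4bK-4n-2}{(2n+1)!}\,u^{2n}.
\end{split}
\end{equation}
Every local maximum point of $f_b$ is of the form $\bp_b(u)$, with $u$ a local maximum point of $G_b$.

\medskip
\noindent\textbf{Proof of (a).}
With $\alpha_n=2bK-2n-1$, the function
\[
u^{2-2bK}\psi_b'(u)=\sum_{n\ge1}\frac{4n}{(2n+1)!}\,\alpha_nu^{-\alpha_n}
\]
is strictly decreasing on $(0,\infty)$, as each of its nonzero terms is. So $\psi_b'$ is positive on an initial interval, possibly empty, and negative beyond it. Also $\psi_b(u)\to-\infty$. Hence $\psi_b$ changes sign from $+$ to $-$ at no more than one point $u_b>0$, and $\psi_b'(u_b)<0$ there. The only possible local maximum points of $G_b$ are $0$ and $\pm u_b$.

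Suppose first that $b\le\log4$. If $4bK\le6$, then $\psi_b$ is strictly decreasing by \eqref{psi}. If $4bK>6$, then $\psi_b(0)>0$. In neither case can $0$ and $u_b$ both be local maximum points of $G_b$. Since $h(\bp_b(u))$ is even in $u$, the claim follows.

Now let $b>\log4$. Define $v>0$ by
\[
y:=e^b=2+2\cosh v,
\]
and abbreviate $C=\cosh v$, $S=\sinh v$. We proceed in three steps.

\smallskip
\emph{Step 1: $u_b$ exists and exceeds $2v$.}
Since $y+2\cosh2v=2C(1+2C)$,
\[
\psi_b(2v)=\frac{2CS}v\bigl(2bK-q(v)\bigr),\qquad q(v):=\frac{v(1+2C)}S .
\]
Comparison of Taylor coefficients gives the classical inequality $v(2+C)\ge3S$. Hence
\[
q'(v)=\frac{1+2C}S-\frac{v(2+C)}{S^2}\le\frac{2(C-1)}S=\frac{2S}{1+C}=2\,\frac{db}{dv}.
\]
As $v\downarrow0$ we have $b\to\log4$ and $q(v)\to3=2K_c\log4$. Since $K\ge K_c>1$, it follows that $q(v)\le3+2(b-\log4)<2bK$. Thus $\psi_b(2v)>0$, as required.

\smallskip
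\emph{Step 2: $h(\bp_b(u_b))>h(\bp_b(0))$.}
Put $t=\cosh u_b>1$. Using $K\ge1$, we get
\begin{align*}
h(\bp_b(u_b))-h(\bp_b(0))&\ge\frac{4(t^2-1)}{(y+2t)^2}-\frac{2t}{y+2t}+\frac2{y+2}\\
&=\frac{2(t-1)\bigl(4(t+1)-y(y-2)\bigr)}{(y+2t)^2(y+2)} .
\end{align*}
This is positive, because Step 1 gives $4(t+1)>8C^2\ge4C(1+C)=y(y-2)$.

\smallskip
\emph{Step 3: $D(b):=f_b(\bp_b(u_b))-f_b(\bp_b(0))$ is positive.}
By the implicit function theorem, $u_b$ is smooth in $b\in(\log4,\infty)$. Both points in the definition of $D$ are critical for $f_b$, and $\partial_bf_b=h$. So $D'(b)$ is the difference in Step 2, and $D$ is increasing. At $b=\log4$ the quantity $\psi_b(0)=4bK-2-e^b$ is nonnegative, and its $b$-derivative is $4K-4>0$. For all $b$ slightly above $\log4$ we thus have $\psi_b>0$ on $[0,u_b)$, which gives $D(b)>0$. Hence $D>0$ on $(\log4,\infty)$.

\smallskip
By Step 3, the global maximum points of $f_b$ are $\bp_b(\pm u_b)$. The only other possible local maximum point is $\bp_b(0)$, and $h$ is smaller there by Step 2.\qed

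\medskip
\noindent\textbf{Proof of (b).}
If the claim fails, then by symmetry there are $b_n\ge0$ and global maximum points $\bp_{b_n}(u_n)$ of $f_{b_n}$ with magnetizations $m_n>0$ tending to $0$. Here $u_n=2b_nKm_n>0$ and $\psi_{b_n}(u_n)=0$. The last equation implies $e^{b_n}\le4b_nKe^{2b_nKm_n}$, so $(b_n)$ is bounded. Along a subsequence, $b_n\to b$ and $u_n\to0$.

In the limit $\psi_b(0)=0$, that is, $4bK=2+e^b$, and $0$ is a global maximum point of $G_b$. The coefficient of $u^2$ in \eqref{psi} therefore cannot be positive. So $4bK\le6$, and hence $0<b\le\log4$. The function $s\mapsto2+e^s-4sK_c$ decreases on $[0,\log4]$ and vanishes at $\log4$. Thus $4bK=2+e^b\ge4bK_c$, which contradicts $K<K_c$.\qed

\begin{thebibliography}{99}

\bibitem{BR} N.~Bhatnagar and D.~Randall, Torpid mixing of simulated tempering on the Potts model, \emph{Proc. 15th ACM--SIAM Symposium on Discrete Algorithms} (2004), 478--487.

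\bibitem{DS} P.~Diaconis and D.~Stroock, Geometric bounds for eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} 1 (1991), 36--61.

\bibitem{EKLV} M.~Ebbers, H.~Kn\"opfel, M.~L\"owe and F.~Vermet, Mixing times for the Swapping Algorithm on the Blume--Emery--Griffiths model, arXiv:1206.4162 (2012).

\bibitem{EOT} R.~S.~Ellis, P.~T.~Otto and H.~Touchette, Analysis of phase transitions in the mean-field Blume--Emery--Griffiths model, \emph{Ann. Appl. Probab.} 15 (2005), 2203--2254.

\bibitem{Geyer} C.~J.~Geyer, Markov chain Monte Carlo maximum likelihood, \emph{Computing Science and Statistics: Proc. 23rd Symposium on the Interface} (1991), 156--163.

\bibitem{GJ} V.~K.~Gore and M.~R.~Jerrum, The Swendsen--Wang process does not always mix rapidly, \emph{J. Stat. Phys.} 97 (1999), 67--86.

\bibitem{HS} R.~Holley and D.~Stroock, Simulated annealing via Sobolev inequalities, \emph{Comm. Math. Phys.} 115 (1988), 553--569.

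\bibitem{LS} H.~Lee and Z.~Shen, Improved bound for mixing time of parallel tempering, arXiv:2304.01303 (2023).

\bibitem{LPW} D.~A.~Levin, Y.~Peres and E.~L.~Wilmer, \emph{Markov Chains and Mixing Times}, American Mathematical Society, 2009.

\bibitem{LY} S.~L.~Lu and H.-T.~Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, \emph{Comm. Math. Phys.} 156 (1993), 399--433.

\bibitem{MZ} N.~Madras and Z.~Zheng, On the swapping algorithm, \emph{Random Structures Algorithms} 22 (2003), 66--97.

\bibitem{MP} E.~Marinari and G.~Parisi, Simulated tempering: a new Monte Carlo scheme, \emph{Europhys. Lett.} 19 (1992), 451--458.

\bibitem{Rudzis} P.~Rudzis, Spectral gap bounds for parallel tempering derived from the partition function, arXiv:2612.04551 (2026).

\bibitem{Son} S.~Son, Rapid convergence of tempering chains to multimodal Gibbs measures, arXiv:2604.04823 (2026).

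\bibitem{WSH1} D.~B.~Woodard, S.~C.~Schmidler and M.~Huber, Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions, \emph{Ann. Appl. Probab.} 19 (2009), 617--640.

\bibitem{WSH2} D.~B.~Woodard, S.~C.~Schmidler and M.~Huber, Sufficient conditions for torpid mixing of parallel and simulated tempering, \emph{Electron. J. Probab.} 14 (2009), 780--804.

\bibitem{Zheng} Z.~Zheng, On swapping and simulated tempering algorithms, \emph{Stochastic Process. Appl.} 104 (2003), 131--154.

\end{thebibliography}

\end{document}
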